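\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\bd{\mathbf d}
\newcommand\bm{\mathbf m}
\newcommand\bP{\mathbf P}
\newcommand\cB{\mathcal B}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\tN{\widetilde{\mathcal N}}
\newcommand\pnd{\mathcal P_{n,d}}
\newcommand\qnd{\mathcal Q_{n,d}}
\newcommand\gd{\mathfrak g_d}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

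\title[Ginzburg's construction via Specht polynomials]
{On Ginzburg's lagrangian construction and Specht polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Ginzburg \cite{Gi} found the irreducible polynomial representations of
$GL(n,\CC)$ in the top cohomology of Springer fibers of partial flags.
A.~Braverman and D.~Gaitsgory \cite{BG} restated this as a canonical
isomorphism of perverse sheaves, which they derived from the Springer
correspondence by a Fourier transform.

We write this isomorphism down directly: divide an element of a Specht
module by a product of Vandermonde determinants, and read the quotient as a
characteristic class. Two Euler classes show that the map is injective, and
a count of matrices shows that it is onto. The proof uses no Fourier
transform, no Springer representations and no convolution algebra.
\end{abstract}

\maketitle

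\section{Introduction}

\subsection{The combinatorics}\label{comb}
Let $n,d\geq1$, let $E=E_1\oplus\dots\oplus E_n$ be a sum of $n$ complex
lines, and let $T\subset GL(E)$ be the torus preserving each line. Write
$\qnd$ for the set of $\bd=(d_1,\dots,d_n)\in\mathbb Z_{\geq0}^n$ with sum
$d$. Each $\bd$ cuts $\{1,\dots,d\}$ into consecutive \emph{blocks} of sizes
$d_1,\dots,d_n$. Let $S_\bd\subset S_d$ be the subgroup preserving every
block, and put
$$
E^\bd=E_1^{\otimes d_1}\otimes\dots\otimes E_n^{\otimes d_n},\qquad
\Delta_\bd=\prod_{i<j\text{ in one block}}(x_i-x_j).
$$

Write $\pnd$ for the set of partitions $\bP=(n_1\geq\dots\geq n_k)$ of $d$
with $n_1\leq n$. The letter $\bm\in\qnd$ always stands for the transpose of
$\bP$, so that $m_r=\#\{j\mid n_j\geq r\}$. Let
$R_\bP\subset\CC[x_1,\dots,x_d]$ be the span of the $S_d$-translates of
$\Delta_\bm$, the \emph{Specht polynomials}. Define
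$$
\rho(\bP)=(R_\bP\otimes\sgn)^*,\qquad
V(\bP)=\Hom_{S_d}(\rho(\bP),E^{\otimes d}).
$$
We take two classical facts from representation theory (\cite{Sp},
\cite[Chapters 7, 8]{Fu}). First, $\rho(\bP)$ is irreducible, with Young
diagram $\bm$. Second, the $\rho(\bP)$, $\bP\in\pnd$, are exactly the
distinct irreducible constituents of $E^{\otimes d}$, and $V(\bP)$ is the
irreducible $GL(E)$-module of highest weight $\bm$.

\subsection{The varieties}\label{var}
Let $\gd=\mathfrak{gl}(d,\CC)$ and $\cN=\{a\in\gd\mid a^n=0\}$. The
$GL_d$-orbits $\cO_\bP\subset\cN$ are labelled by their Jordan types
$\bP\in\pnd$. Let $\IC_\bP$ be the intersection cohomology sheaf of
$\overline{\cO}_\bP$.

Let $X$ be the variety of flags
$\cV=(0=V_0\subset\dots\subset V_n=\CC^d)$. Its components $X^\bd$,
$\bd\in\qnd$, are defined by $\dim V_r/V_{r-1}=d_r$, and have dimension
$|\bd|=\frac12(d^2-\sum d_r^2)$. In this notation
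\begin{equation}\label{degrees}
\dim\cO_\bP=2|\bm|,\qquad \deg\Delta_\bm-\deg\Delta_\bd=|\bd|-|\bm|.
\end{equation}
For a flag $\cV$ of any length put
$\fn_\cV=\{a\in\gd\mid aV_r\subset V_{r-1}\text{ for all }r\}$. The variety
$$
\tN=T^*X=\{(\cV,a)\mid \cV\in X,\ a\in\fn_\cV\}
$$
has components $\tN^\bd=T^*X^\bd$ and a proper projection $\pi:\tN\to\cN$.
The fiber of $\tN^\bd$ over $a$ is a closed subvariety
$X^\bd_a\subset X^\bd$. Let $\cL_E$ be the perverse sheaf on $\tN$ which on
$\tN^\bd$ is the shifted constant sheaf $E^\bd[2|\bd|]$, with $T$ acting on
$E^\bd$. Cohomology has complex coefficients, and $\pi_*$ is the derived
direct image.

\subsection{The main result}
We prove the main theorem of \cite{BG}.

\begin{Thm}\label{main}
The perverse sheaves
$$
\pi_*\cL_E\qquad\text{and}\qquad
\bigoplus_{\bP\in\pnd}\IC_\bP\otimes V(\bP)
$$
are canonically and $T$-equivariantly isomorphic.
\end{Thm}

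Taking stalks in degree $-\dim\cO_\bP$ recovers Ginzburg's statement.

\begin{Cor}
For $a\in\cO_\bP$ one has canonically
$$
V(\bP)\simeq\bigoplus_{\bd\in\qnd}H^{2(|\bd|-|\bm|)}(X_a^\bd)\otimes E^\bd,
$$
and the summands are the weight spaces $V(\bP)_\bd$.
\end{Cor}

\noindent{\bf Remark.}\quad
The labelling of $\rho(\bP)$ printed in \cite[\S1.1]{BG} has to be twisted
by the sign character, as we have done. For example, if $n=d=2$, the fiber
of $\pi$ over a point of $\cO_{(2)}$ is a single point, so $V((2))$ must be
$\Lambda^2E$ and not $\Sym^2E$.

\medskip

Ginzburg's argument (\cite{Gi}, \cite[Chapter 4]{CG}) checks the relations
of $\mathfrak{sl}_n$ in a convolution algebra. The argument of \cite{BG}
rests on the Springer correspondence, and so does the approach through
anti-invariants in \cite{BM} and \cite{BO}. Another approach uses the
geometric Satake equivalence (see \cite[\S6]{Ka}).

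The proof in Section~\ref{proof} consists of three short lemmas in which no
sheaves occur. To pass from fibers to sheaves it quotes the general
decomposition theorem for semi-small maps. The optional Section~\ref{split}
shows that even this quotation can be avoided. The ideas borrowed from
earlier work are credited in \ref{ack}.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Digression on semi-small maps}\label{digression}
Fix $\bd$ and put $K=\pi_*\CC_{\tN^\bd}[2|\bd|]$. By equivariance,
$\cM_\bP^\bd=\cH^{-2|\bm|}(K)|_{\cO_\bP}$ is a local system. Its stalk at
$a$ is $H^{2(|\bd|-|\bm|)}(X_a^\bd)$. The map $\tN^\bd\to\cN$ is semi-small,
that is,
\begin{equation}\label{semismall}
\dim X_a^\bd\leq|\bd|-|\bm|\qquad\text{for }a\in\cO_\bP;
\end{equation}
we recover this in Lemma~\ref{count}. The decomposition theorem for a proper
semi-small map from a smooth variety (\cite{BBD}, \cite[\S1]{BM},
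\cite{dCM}) therefore gives
\begin{equation}\label{decomp}
K\simeq\bigoplus_{\bP\in\pnd}\IC(\cO_\bP,\cM_\bP^\bd).
\end{equation}
Only the summand indexed by $\bP$ contributes to $\cH^{-2|\bm|}$ along
$\cO_\bP$, and there are no nonzero maps between different summands. So
exactly one isomorphism \eqref{decomp} induces the identity on every
$\cM_\bP^\bd$. We use that one.

\subsection{A reformulation of Theorem \ref{main}}
By definition, $V(\bP)$ is the space of $S_d$-anti-invariants in
$R_\bP\otimes E^{\otimes d}$. The weight space $(E^{\otimes d})_\bd$ is
induced from the line $E^\bd$, on which $S_\bd$ acts trivially. Taking the
component along this line thus identifies $V(\bP)_\bd$ with the
$S_\bd$-anti-invariants of $R_\bP$, tensored with $E^\bd$. An
$S_\bd$-anti-invariant polynomial is uniquely $\Delta_\bd$ times an
invariant one. Hence
\begin{equation}\label{weight}
V(\bP)_\bd=R_\bP^\bd\otimes E^\bd,\qquad
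R_\bP^\bd:=\{f\in\CC[x_1,\dots,x_d]^{S_\bd}\mid\Delta_\bd f\in R_\bP\}.
\end{equation}

An $S_\bd$-invariant polynomial $f$ defines a class $[f]\in H^*(X^\bd)$:
substitute the Chern roots of $V_r/V_{r-1}$ for the variables of the $r$-th
block. By \eqref{degrees}, this class has degree $2(|\bd|-|\bm|)$ when
$f\in R_\bP^\bd$.

\begin{Thm}\label{reform}
For $a\in\cO_\bP$ and $\bd\in\qnd$, the map
$$
R_\bP^\bd\longrightarrow H^{2(|\bd|-|\bm|)}(X_a^\bd),\qquad
f\longmapsto[f]|_{X_a^\bd},
$$
is bijective.
\end{Thm}

This implies Theorem~\ref{main}. Indeed, the pull-back of $[f]$ to $\tN^\bd$
gives a global section of $\cM_\bP^\bd$, and by Theorem~\ref{reform} these
sections identify $\cM_\bP^\bd$ with the constant sheaf $R_\bP^\bd$. Now
tensor \eqref{decomp} with $E^\bd$, apply \eqref{weight}, and sum over
$\bd$. No choice has been made. The isomorphism is $T$-equivariant because
$T$ acts on both sides through the factors $E^\bd$.

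\subsection{Injectivity}
Let $\cB$ be the variety of complete flags $\cF=(F_i)$ in $\CC^d$. For
$s\in\gd$ let $\cB_s\subset\cB$ consist of the flags preserved by $s$. Any
polynomial $g$ defines a class $[g]\in H^*(\cB)$, by
$x_i\mapsto c_1(F_i/F_{i-1})$. If $q:\cB\to X^\bd$ is the projection and $f$
is $S_\bd$-invariant, then $q^*[f]=[f]$.

We work in the classical topology. A class that vanishes on a closed
subvariety vanishes on some open neighborhood of it. If two classes vanish
on open sets $U$ and $U'$ respectively, their product vanishes on
$U\cup U'$.

\begin{Lem}\label{euler}
Let $a$ be nilpotent and let $f$ be $S_\bd$-invariant. If $[f]$ vanishes on
$X_a^\bd$, then $[\Delta_\bd f]$ vanishes on $\cB_a$.
\end{Lem}

\begin{proof}
Consider the vector bundle on $\cB_a$ with fibers $\fn_\cF/\fn_{q(\cF)}$. It
is filtered with quotients $\Hom(F_j/F_{j-1},F_i/F_{i-1})$, for $i<j$ in one
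block, so its Euler class is $[\Delta_\bd]$. Since $a$ is nilpotent, it lies
in $\fn_\cF$ for every $\cF\in\cB_a$. It therefore defines a section of this
bundle, with zero set $D=q^{-1}(X_a^\bd)$. Thus $[\Delta_\bd]$ vanishes on
$\cB_a\setminus D$. By hypothesis $[f]$ vanishes on $D$, hence on a
neighborhood of $D$. So the product vanishes on $\cB_a$.
\end{proof}

\begin{Lem}\label{specht}
Let $a\in\cO_\bP$ and $g\in R_\bP$. If $[g]$ vanishes on $\cB_a$, then
$g=0$.
\end{Lem}

\begin{proof}
The class $[g]$ vanishes on an open set $U\supset\cB_a$. As $\cB\setminus U$
is compact, $\cB_s\subset U$ for all $s$ near $a$. Choose such an $s$ by
placing $t,2t,\dots,n_jt$ on the diagonal of the $j$-th Jordan block of $a$,
for every $j$, with $t\neq0$ small. Each block now has distinct eigenvalues.
So $s$ is diagonalizable, and $W_r=\ker(s-rt)$ has dimension $m_r$.

Let $Y$ be the product of the complete flag varieties of $W_1,\dots,W_n$,
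and fix a Hermitian metric. A point of $Y$ splits each $W_r$ into an ordered
sum of orthogonal lines. List all these lines as $L_1,\dots,L_d$, first
those in $W_1$, then those in $W_2$, and so on. Put
$y_i=c_1(L_i)\in H^2(Y)$. For \emph{every} $w\in S_d$, the formula
$$
F_i=L_{w(1)}\oplus\dots\oplus L_{w(i)}
$$
defines a continuous map $Y\to\cB_s\subset U$. Pulling back $[g]$, we get
$g(y_{w(1)},\dots,y_{w(d)})=0$.

If $g\neq0$, its translates span the irreducible module $R_\bP$, and so
$\Delta_\bm(y_1,\dots,y_d)=0$. But this is the Euler class of $T^*Y$, whose
integral is $\pm\chi(Y)=\pm m_1!\cdots m_n!\neq0$.
\end{proof}

Applying the two lemmas with $g=\Delta_\bd f$ shows that the map of
Theorem~\ref{reform} is injective.

\subsection{Surjectivity}
For $a\in\cO_\bP$ let $b_\bP^\bd$ be the number of irreducible components of
$X_a^\bd$ of dimension $|\bd|-|\bm|$.

\begin{Lem}\label{count}
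The bound \eqref{semismall} holds, and
$$
\sum_{\bP\in\pnd}\Big(\sum_{\bd\in\qnd}b_\bP^\bd\Big)^2
=\sum_{\bP\in\pnd}(\dim V(\bP))^2 .
$$
\end{Lem}

\begin{proof}
We count the components of $Z=\tN^\bd\times_\cN\tN^{\bd'}$ in two ways.

Let $\fp,\fp'\subset\gd$ be the stabilizers of $\cV\in X^\bd$ and
$\cV'\in X^{\bd'}$. The $GL_d$-orbit of $(\cV,\cV')$ has dimension
$\dim\gd/(\fp\cap\fp')$. The part of $Z$ above this orbit is a vector bundle
with fiber $\fn_\cV\cap\fn_{\cV'}=(\fp+\fp')^\perp$, the orthogonal being
taken for the trace form. This part is therefore irreducible of dimension
$\dim\gd/\fp+\dim\gd/\fp'=|\bd|+|\bd'|$. So $Z$ has pure dimension
$|\bd|+|\bd'|$, with one component for each orbit in $X^\bd\times X^{\bd'}$.

The part of $Z$ above $\cO_\bP$ is a homogeneous bundle with fiber
$X_a^\bd\times X_a^{\bd'}$. The centralizer of $a$ in $GL_d$ is connected,
being Zariski open in a vector space, so the components of this bundle
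correspond to those of its fiber. For $\bd=\bd'$, comparing dimensions gives
\eqref{semismall}. It follows that $Z$ has $\sum_\bP b_\bP^\bd b_\bP^{\bd'}$
components.

Summing over $\bd$ and $\bd'$, we see that the left side of the identity is
the number of orbits in $X\times X$. By the Bruhat decomposition, these are
classified by the matrices
$(\dim\operatorname{gr}^\cV_i\operatorname{gr}^{\cV'}_j\CC^d)$, which run
through all $n\times n$ matrices of non-negative integers with sum $d$. The
same matrices index the monomials of degree $d$ in $n^2$ variables. Their
number is thus
$$
\dim\Sym^d(\End E)=\dim\End_{S_d}(E^{\otimes d})=\sum_\bP(\dim V(\bP))^2,
$$
the last equality by Schur's lemma.
\end{proof}

By \eqref{semismall}, the target of the map in Theorem~\ref{reform} has
dimension $b_\bP^\bd$. Injectivity and \eqref{weight} give
$\dim V(\bP)_\bd\leq b_\bP^\bd$ for all $\bP$ and $\bd$. By
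Lemma~\ref{count}, none of these inequalities is strict. This proves
Theorems~\ref{reform} and~\ref{main}.\qed

\section{Complement: a direct proof of the splitting}\label{split}

The proof of Theorem~\ref{reform} did not use \eqref{decomp}. For the reader
who prefers not to quote the decomposition theorem, we deduce \eqref{decomp}
from Theorem~\ref{reform} and one more Euler class. Let $U_\ell\subset\gd$
be the open set of all matrices whose conjugacy class has dimension at least
$\ell$.

\begin{Lem}\label{support}
Let $\ell=\dim\cO_\bP$ and $f\in R_\bP^\bd$. Then the pull-back of $[f]$ to
$N=\tN^\bd\cap\pi^{-1}(U_{\ell+1})$ is zero.
\end{Lem}

\begin{proof}
We first show that the class of every Specht polynomial $g\in R_\bP$
vanishes on
$$
\Omega=\{(\cF,y)\mid\cF\in\cB,\ y\in\fn_\cF\cap U_{\ell+1}\}.
$$
Up to sign, $g=\prod_{i<j,\,\kappa(i)=\kappa(j)}(x_i-x_j)$, where
$\kappa:\{1,\dots,d\}\to\{1,\dots,n\}$ takes each value $r$ exactly $m_r$
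times. Fix a Hermitian metric, and let $h_\cF$ be the operator acting on
$F_i\cap F_{i-1}^\perp$ by $\kappa(i)$.

Singular cycles have compact support, so it suffices to work on a relatively
compact open subset of $\Omega$. For a fixed small $t>0$, the operator
$z=y+th_\cF$ lies in $U_{\ell+1}$ at all points of this subset. It preserves
$\cF$ and acts on $F_i/F_{i-1}$ by $t\kappa(i)$. It is never diagonalizable,
since its conjugacy class would then have dimension $d^2-\sum m_r^2=\ell$.

The generalized eigenspaces of $z$ form vector bundles, and $\cF$ induces a
complete flag in each of them. The elements of $\fn_\cF$ preserving all the
generalized eigenspaces thus form a vector bundle, filtered with quotients
$\Hom(F_j/F_{j-1},F_i/F_{i-1})$ for $i<j$ and $\kappa(i)=\kappa(j)$. The
nilpotent part of $z$ is a nowhere vanishing section of it. So its Euler
class $\pm[g]$ is zero.

Consequently $[\Delta_\bd f]$ vanishes on $\Omega$, and hence on
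$\cB\times_{X^\bd}N\subset\Omega$. The latter is a bundle of products of
flag varieties over $N$, and $[\Delta_\bd]$ is the Euler class of its
relative cotangent bundle. Integration along the fibers gives
$\pm d_1!\cdots d_n!\,[f]=0$ on $N$.
\end{proof}

\subsection{Proof of \eqref{decomp}}
The complex $K$ of \ref{digression} is Verdier self-dual, and by
\eqref{semismall} it is perverse. Restrict it to $\cN\cap U_\ell$. Let $j$
be the inclusion of the open subset $\cN\cap U_{\ell+1}$, and $i$ the
inclusion of its complement $\Sigma$, the disjoint union of the orbits of
dimension $\ell$.

Let $\cO_\bP\subset\Sigma$ and $f\in R_\bP^\bd$. By Lemma~\ref{support}, the
class $[f]\in H^{-\ell}(\cN\cap U_\ell,K)$ lifts to
$H^{-\ell}(\Sigma,i^!K)$. By Theorem~\ref{reform}, the germs of these
classes fill the stalks of $\cH^{-\ell}(i^*K)$. Hence
$\cH^{-\ell}(i^!K)\to\cH^{-\ell}(i^*K)$ is onto. These two local systems are
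dual to each other, so the map is bijective. In other words, the composite
$$
i_*\,{}^p\!H^0(i^!K)\longrightarrow K\longrightarrow i_*\,{}^p\!H^0(i^*K)
$$
is an isomorphism. The outer terms are the largest subobject and the largest
quotient of $K$ supported on $\Sigma$ (\cite[\S1.4]{BBD}). So this subobject
splits off, and its complement has no nonzero subobject or quotient
supported on $\Sigma$. This means that on $\cN\cap U_\ell$
$$
K\simeq j_{!*}j^*K\ \oplus\bigoplus_{\dim\cO_\bP=\ell}i_*\cM_\bP^\bd[\ell].
$$
Descending induction on $\ell$ gives \eqref{decomp}.\qed

\subsection{Acknowledgments}\label{ack}
Several ingredients come from earlier work. The double count in
Lemma~\ref{count} is R.~Steinberg's \cite{St}; for $n$-step flags and
matrices see \cite{BLM} and \cite[Chapter 4]{CG}.

Lemma~\ref{specht} is a known consequence of Springer theory
(cf.~\cite{HS}). The work closest to our proof of it is that of H.~Spink and
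V.~Tewari \cite{ST}. They use the degeneration of $\cB_s$ to $\cB_a$, which
they learned from M.~Precup, and identify the homology classes of the
components of $\cB_s$ with Specht polynomials.

The relation between $H^*(X_a^\bd)$ and anti-invariants is due to W.~Borho
and R.~MacPherson \cite{BM}. Its expression as division by $\Delta_\bd$ is
used by J.~Brundan \cite[\S3]{Br}, and by Brundan and V.~Ostrik
\cite[\S1]{BO}, to describe the action of \cite{BG}. Up to normalizing
constants, the map of Theorem~\ref{reform} is the top-degree part of theirs,
and its bijectivity also follows from their results and Springer theory. The
contribution of this note is the direct proof, in which Lemma~\ref{euler}
and the count take the place of that theory.

The splitting criterion in Section~\ref{split} is that of M.~de~Cataldo and
L.~Migliorini \cite{dCM}.

\end{document}
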